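\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\overline{\mathscr M}_{1,1}}
\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\sca}{\mathscr A}
\newcommand{\scc}{\mathscr C}
\newcommand{\sco}{\mathscr O}
\newcommand{\scv}{\mathscr V}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}

\title[A parity proof that Faltings height is not stacky]
{A parity proof that Faltings height is not a stacky height in characteristic 3}
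\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $3$, the elliptic curve $y^2=x^3-x+t^5$ has Faltings height
$1$, while its stacky height with respect to every vector bundle is even. This
gives a short proof of Landesman's theorem that no vector bundle on the moduli
stack of stable elliptic curves induces Faltings height. Using a second curve,
we also exclude all nonzero multiples of Faltings height in characteristics $2$
and $3$, which proves a conjecture of Landesman.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

This note compares two ways to measure an elliptic curve over a function field:
its Faltings height, and the stacky heights of Ellenberg, Satriano, and
Zureick-Brown \cite{ESZB}. Landesman \cite{Landesman} proved that in
characteristic $3$ the first is not a special case of the second. We reprove
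this by computing both heights of one curve directly from the definitions.

Let $k$ be a field and write $\m$ for the moduli stack of stable elliptic curves
over $k$. Let $C$ be a smooth proper connected curve over $k$ with function
field $K$. When $k$ is perfect, every finite extension of $k(t)$ is such a $K$.
We identify an elliptic curve over $K$ with the corresponding point of $\m(K)$.

\begin{definition}
\label{definition:faltings}
If an elliptic curve $E$ over $K$ has minimal proper regular model
$f\colon X\to C$, its \emph{Faltings height} is
$\height(E):=\deg f_*\omega_{X/C}$.
\end{definition}

Each vector bundle $\scv$ on $\m$ also gives a height $\height_\scv$, recalled
in Definition~\ref{definition:stacky}. Away from characteristics $2$ and $3$,
the Hodge bundle gives back Faltings height \cite[Proposition 3.11]{ESZB}. In
characteristic $3$, Ellenberg, Satriano, and Zureick-Brown used the twists
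$y^2=x^3-x+g(t)$ to see that the Hodge bundle no longer does so, and they showed
that no other line bundle does either. That left the following question.

\begin{question}[{\cite{ESZB}; see \cite[Question 1.3]{Landesman}}]
\label{question:main}
In characteristic $2$ or $3$, can a vector bundle of higher rank on $\m$ induce
Faltings height?
\end{question}

Our main goal is a short proof of Landesman's answer in characteristic $3$.

\begin{theorem}[{\cite[Theorem 1.4]{Landesman}}]
\label{theorem:main}
Let $k$ be a perfect field of characteristic $3$. No vector bundle $\scv$ on
$\m$ satisfies $\height_\scv(\xi)=\height(\xi)$ for all finite extensions
$K/k(t)$ and all $\xi\in\m(K)$.
\end{theorem}

We obtain this in \S\ref{subsection:deduction} from
Theorem~\ref{theorem:even}, which exhibits one $k(t)$-point where all vector
bundles fail at once.

Landesman conjectured that integer multiples of Faltings height are not stacky
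heights in characteristic $3$ either \cite[Conjecture 1.5]{Landesman}. The
multiple is understood to be nonzero, since trivial bundles have height $0$. Our
calculation, applied to a second curve, proves this conjecture and also settles
Question~\ref{question:main} in characteristic $2$.

\begin{theorem}
\label{theorem:multiples}
Let $k$ be a field of characteristic $2$ or $3$, let $\scv$ be a vector bundle
on $\m$, and let $n$ be a real number. If $\height_\scv(E)=n\height(E)$ for
every elliptic curve $E$ over $k(t)$, then $n=0$.
\end{theorem}

\subsection{Idea of the proof of Theorem~\ref{theorem:main}}
The curve $y^2=x^3-x+t^5$ is the twist of a constant curve by an automorphism
$\sigma$ of order $3$. Its stacky height therefore depends only on the action of
$\sigma$ on one fiber of $\scv$. Jordan blocks of size $1$, $2$, and $3$
contribute $0$, $2$, and $6$, respectively. No sum of these numbers is equal to
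the Faltings height, which is $1$.

The proof in \cite{Landesman}, the only earlier one we know, also ends with a
cubic twist, but most of it is spent showing that $\sigma$ would have to act
trivially. That step splits both heights into stable and local parts, and uses a
computer-checked curve with a fiber of type $\mathrm{III}$, Borne's
correspondence with parabolic bundles, and the modular representations of the
dicyclic group of order $12$. Since parity holds however $\sigma$ acts, we can
omit the whole step.

\begin{remark}
\label{remark:credit}
The method of computing with Jordan blocks is due to Yasuda. Over $k((t))$, he
describes the kernels of the powers of $\sigma-1$ on an Artin--Schreier cover and
relates them to equivariant maps \cite[\S2.5 and Lemma 3.2]{Yasuda}. This
computes the $v$-function of the wild McKay correspondence, which is a local
stacky height; see \cite{TY} for that viewpoint and for an extension to
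metacyclic groups. Our formulas \eqref{equation:even} and
\eqref{equation:general} are global forms of Yasuda's calculation, and we prove
them in full. What we add is the comparison with Faltings height, and the
observation that the exponent $5$ produces a parity obstruction.
\end{remark}

\subsection{Overview}
Section~\ref{section:review} recalls stacky heights. The proof of
Theorem~\ref{theorem:main} consists of a Faltings height computation in
Section~\ref{section:reduction} and a stacky height computation in
Section~\ref{section:computing}. Section~\ref{section:multiples}, which is not
needed for that proof, establishes Theorem~\ref{theorem:multiples}.

\section{Review of stacky heights}
\label{section:review}

\begin{definition}[{\cite[Definitions 2.1 and 2.11]{ESZB}}]
\label{definition:stacky}
Let $\xi\in\m(K)$. A \emph{tuning stack} for $\xi$ consists of a normal
algebraic stack $\scc$ with finite diagonal, a birational coarse space map
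$\pi\colon\scc\to C$, and an extension $\overline\xi\colon\scc\to\m$ of $\xi$.
The \emph{stacky height} of $\xi$ with respect to a vector bundle $\scv$ on $\m$
is
\[
\height_\scv(\xi):=-\deg\bigl(\pi_*\overline\xi^{\,*}\scv^\vee\bigr).
\]
\end{definition}

Tuning stacks exist, and all of them give the same number
\cite[\S\S2.1--2.2]{ESZB}. We use nothing else from the theory of stacky
heights.

\section{The reduction to one curve}
\label{section:reduction}

In this section and the next, $k$ is any field of characteristic $3$ and
$K=k(t)$. We cover $C=\bp^1$ by $\spec k[t]$ and $\spec k[s]$, where $s=1/t$.
Let $E$ be the elliptic curve
\[
E\colon\quad y^2=x^3-x+t^5 .
\]

\begin{theorem}
\label{theorem:even}
For every vector bundle $\scv$ on $\m$, the integer $\height_\scv(E)$ is even.
\end{theorem}

The proof is in \S\ref{subsection:proof-even}.

\subsection{Deduction of Theorem~\ref{theorem:main}}
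\label{subsection:deduction}
Given Theorem~\ref{theorem:even}, it suffices to show that $\height(E)=1$. In
the coordinates $x'=s^2x$ and $y'=s^3y$, the equation of $E$ becomes
\[
y'^2=x'^3-s^4x'+s .
\]
The two equations glue to a proper Weierstrass model $f\colon X\to\bp^1$. The
surface $X$ is smooth over $k$. Indeed, this is automatic along the zero section,
and elsewhere it follows from the Jacobian criterion, using $\partial/\partial x$
over $\spec k[t]$ and $\partial/\partial s$ along $s=0$. As the fibers of $f$ are
irreducible, $X$ is the minimal regular model. The line bundle
$f_*\omega_{X/\bp^1}$ is generated by $dx/y$ on the first chart and by $dx'/y'$
on the second. Since $dx/y=s\,dx'/y'$, its degree is $1$. \qed

\section{Computing the stacky heights of $E$}
\label{section:computing}

We build a tuning stack from the cover on which $E$ becomes constant.

\begin{notation}
\label{notation:cover}
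Let $q\colon Y\to\bp^1$ be the triple cover given on the two charts by
\[
u^3-u=t^5\qquad\text{and}\qquad w^3-s^4w=s,\qquad\text{where } w=s^2u .
\]
It is smooth over $k$, as one sees using $\partial/\partial u$ on the first chart
and $\partial/\partial s$ along $s=0$. The group
$G=\langle\sigma\rangle\simeq\bz/3\bz$ acts on $Y$ by $\sigma(u)=u+1$ and
$\sigma(w)=w+s^2$, making $q$ a $G$-torsor over $\spec k[t]$. Put
$\sca:=q_*\sco_Y$ and $D:=\sigma-1$, so that $k[G]=k[D]/(D^3)$.
\end{notation}

\begin{lemma}
\label{lemma:kernels}
For $1\le r\le3$, the kernel of $D^r$ on $\sca$ is
$\bigoplus_{i=0}^{r-1}\sco_{\bp^1}(-2i\cdot\infty)\,u^i$. In particular, it has
degree $-r(r-1)$.
\end{lemma}

\begin{proof}
The sheaf $\sca$ has basis $1,u,u^2$ on the first chart and $1,s^2u,s^4u^2$ on
the second. Hence
\[
\sca=\sco_{\bp^1}\oplus\sco_{\bp^1}(-2\cdot\infty)\,u
\oplus\sco_{\bp^1}(-4\cdot\infty)\,u^2 .
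\]
The operator $D$ is $\sco_{\bp^1}$-linear, with $D(1)=0$, $D(u)=1$, and
$D(u^2)=2u+1$. So the kernel of $D^r$ is the sum of the first $r$ summands.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:even}}
\label{subsection:proof-even}
Let $G$ act on the elliptic curve $A\colon y^2=z^3-z$ over $k$ by
$\sigma(z)=z+1$ and $\sigma(y)=y$. This defines a map $\iota\colon BG\to\m$,
which takes a $G$-torsor $T$ to the twist $(T\times_k A)/G$. When $T$ is the
generic fiber of $q$, this twist is $E$: the functions $x=z-u$ and $y$ are
invariant Weierstrass coordinates on $T\times_k A$, and they satisfy
$x^3-x=y^2-t^5$.

The stack $\scc:=[Y/G]$ is smooth and has finite diagonal. Its coarse space is
$\bp^1$, by the case $r=1$ of Lemma~\ref{lemma:kernels}, and
$\pi\colon\scc\to\bp^1$ is an isomorphism over $\spec k[t]$. Thus the composite
\[
\overline\xi\colon\ \scc\longrightarrow BG\overset{\iota}{\longrightarrow}\m
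\]
makes $\scc$ a tuning stack for $E$.

The bundle $\iota^*\scv$ is a finite-dimensional $k[G]$-module $V$. The Jordan
form of the nilpotent operator $D$ gives $V\simeq\bigoplus_j k[D]/(D^{r_j})$ with
$1\le r_j\le3$. Now $\overline\xi^{\,*}\scv^\vee$ is the equivariant bundle
$V^\vee\otimes_k\sco_Y$ on $Y$, and $\pi_*$ is $q_*$ followed by taking
$G$-invariants. Therefore
\begin{equation}
\label{equation:pushforward}
\pi_*\overline\xi^{\,*}\scv^\vee
=(V^\vee\otimes_k\sca)^G
=\Hom_{k[G]}(V,\sca)
\simeq\bigoplus_j\ker\bigl(D^{r_j}\colon\sca\to\sca\bigr),
\end{equation}
where the last map evaluates a homomorphism at the generator $1$ of each
summand of $V$. By Lemma~\ref{lemma:kernels},
\begin{equation}
\label{equation:even}
\height_\scv(E)=\sum_j r_j(r_j-1),
\end{equation}
which is even. \qed

\section{Multiples of Faltings height in characteristics $2$ and $3$}
\label{section:multiples}

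To prove Theorem~\ref{theorem:multiples}, we compare the exponents $5$ and $1$.

\begin{notation}
Let $k$ have characteristic $p\in\{2,3\}$, and let $m\in\{1,5\}$. Define elliptic
curves $A$ over $k$ and $E_m$ over $K=k(t)$ by
\[
\begin{array}{lll}
A\colon\ y^2=z^3-z,\quad & E_m\colon\ y^2=x^3-x+t^m\quad & \text{if } p=3,\\[2pt]
A\colon\ x^3=z^2-z,\quad & E_m\colon\ y^2+y=x^3+t^m\quad & \text{if } p=2.
\end{array}
\]
Let $G=\langle\sigma\rangle\simeq\bz/p\bz$ act on $A$ by $z\mapsto z+1$, fixing
the other coordinate, and on $L_m:=K[u]/(u^p-u-t^m)$ by $u\mapsto u+1$. Then
$E_m$ is the twist of $A$ by the torsor $\spec L_m$, through $x=z-u$ if $p=3$ and
$y=z-u$ if $p=2$. As before, we put $D=\sigma-1$ and $s=1/t$, and write
$\iota\colon BG\to\m$ for the map defined by $A$.

Let $v$ be the valuation of $K$ at $\infty$, with $v(s)=1$. Any extension of $v$
has $v(u)=-m/p$. Since $p\nmid m$, it follows that $L_m$ is a field, totally
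ramified over $\infty$.
\end{notation}

\begin{lemma}
\label{lemma:stacky-two}
Every vector bundle $\scv$ on $\m$ satisfies
$\height_\scv(E_5)\ge2\height_\scv(E_1)\ge0$.
\end{lemma}

\begin{proof}
Let $q\colon Y\to\bp^1$ be the normalization of $\bp^1$ in $L_m$. As in
\S\ref{subsection:proof-even}, the map $[Y/G]\to BG\to\m$ gives a tuning stack
for $E_m$. The ring $k[t][u]$ is finite \'etale over $k[t]$, so
$\sca:=q_*\sco_Y$ has basis $1,u,\dots,u^{p-1}$ away from $\infty$. For
$a_i\in K$, the nonzero terms of $\sum_{i=0}^{p-1}a_iu^i$ have valuations that
are distinct modulo $\bz$. The sum is therefore integral at $\infty$ exactly when
$v(a_i)\ge im/p$ for all $i$. Hence
\[
\sca=\bigoplus_{i=0}^{p-1}
\sco_{\bp^1}\bigl(-\lceil im/p\rceil\cdot\infty\bigr)\,u^i ,
\]
and again $\ker D^r$ is the sum of the first $r$ summands. Let $r_j\le p$ be the
sizes of the Jordan blocks of $\sigma$ on $\iota^*\scv$; they do not depend on
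$m$. The identification \eqref{equation:pushforward} holds as before, and gives
\begin{equation}
\label{equation:general}
\height_\scv(E_m)=\sum_j\sum_{i=1}^{r_j-1}\Bigl\lceil\frac{im}{p}\Bigr\rceil .
\end{equation}
Each term equals $1$ when $m=1$ and is at least $2$ when $m=5$.
\end{proof}

\begin{lemma}
\label{lemma:faltings-two}
We have $\height(E_1)=\height(E_5)=1$.
\end{lemma}

\begin{proof}
We use the standard fact that $12\height(E_m)$ is the degree of the minimal
discriminant divisor of $E_m$; see \cite[\S9.4]{Liu}. The given equation has
discriminant $1$ over $k[t]$. In the coordinates $s^2x$ and $s^3y$, it has
coefficients in $k[s]$ and discriminant $s^{12}$. Coordinate changes alter the
valuation of the discriminant by multiples of $12$. So $\height(E_m)=1$, provided
that $E_m$ has bad reduction at $\infty$.

Choose a prime $\ell\ne p$. If $E_m$ had good reduction at $\infty$, then
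$E_m[\ell]$ would extend to a finite \'etale group scheme there, and inertia would
act trivially on its geometric points. But $E_m$ is the twist of the constant
curve $A$ by a totally ramified extension. Inertia thus surjects onto $G$, and it
acts on these points through the action of $G$ on $A[\ell]$. This action is
nontrivial, because $z\mapsto z+1$ fixes no point of $A$ except the origin.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:multiples}}
By the hypothesis and Lemma~\ref{lemma:faltings-two}, we have
$\height_\scv(E_1)=\height_\scv(E_5)=n$. Lemma~\ref{lemma:stacky-two} then gives
$n\ge2n\ge0$, so $n=0$. \qed

\begin{thebibliography}{ESZB23}

\bibitem[ESZB23]{ESZB}
J.~S. Ellenberg, M.~Satriano, and D.~Zureick-Brown,
\emph{Heights on stacks and a generalized Batyrev--Manin--Malle conjecture},
Forum Math. Sigma \textbf{11} (2023), e14; arXiv:2106.11340.

\bibitem[Lan24]{Landesman}
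A.~Landesman,
\emph{Stacky heights on elliptic curves in characteristic $3$},
Ann. Inst. Fourier \textbf{74} (2024), no.~5, 1881--1894.
Numbering follows arXiv:2107.08318.

\bibitem[Liu02]{Liu}
Q.~Liu,
\emph{Algebraic geometry and arithmetic curves},
Oxford Graduate Texts in Mathematics 6, Oxford University Press, 2002.

\bibitem[TY26]{TY}
J.~Tavernier and T.~Yasuda,
\emph{The McKay correspondence and local heights for wild-by-tame split
metacyclic groups},
arXiv:2605.04697, 2026.

\bibitem[Yas14]{Yasuda}
T.~Yasuda,
\emph{The $p$-cyclic McKay correspondence via motivic integration},
Compos. Math. \textbf{150} (2014), no.~7, 1125--1168.
Numbering follows arXiv:1208.0132.

\end{thebibliography}

\end{document}
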